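\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{rema}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbf R}
\newcommand\QQ{\mathbf Q}
\newcommand\TT{\mathbf T}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\cont{\mathfrak c}
\newcommand\inv{^{-1}}
\newcommand\red{/\!\!/}
\newcommand\ins{\mathrm i}
\newcommand\e[1]{\mathrm e^{#1}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\pr{pr}
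\DeclareMathOperator\Liouv{Liouv}

\begin{document}

\title[Reduced forms and Frobenius reciprocity]{Existence of Reduced Forms and\\ Diffeological Frobenius Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri, Watts and Ziegler showed that symplectic and prequantum Frobenius reciprocity match the reduced diffeological forms whenever these exist, and left their existence open. We prove that they exist for every action of a second countable Lie group. More precisely, it is enough that the group have fewer than $2^{\aleph_0}$ components, and this bound is optimal. Reciprocity then holds along arbitrary morphisms of such groups, and extends to a class of singular spaces that is closed under reduction. The method also shows that basic forms descend to the orbit space of every second countable Lie groupoid, and to the leaf space of every singular foliation.
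\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega,\Phi)$ be a Hamiltonian $G$-manifold. However singular it may be, the reduced space $X\red G=\Phi\inv(0)/G$ has a diffeology, so one can ask whether $\omega$ induces a $2$-form on it. The answer determines how much is asserted by the \emph{Frobenius reciprocity}
\begin{equation}\label{t}
 t:\Hom_G(X,\Ind_H^GY)\to\Hom_H(\Res^G_HX,Y),
\end{equation}
a bijection between reduced spaces due to Ratiu and Ziegler \cite{RZ}. Barbieri, Watts and Ziegler \cite{BWZ} (see also \cite{BS}) proved that $t$ is a diffeomorphism, and that it matches the reduced forms \emph{provided one of them exists}. They obtained existence in three cases: the action on $\Phi\inv(0)$ is strict; it is locally free and $G$ is connected; or the action on $X$ is proper. They did the same for prequantum spaces, and left the general case open.

Behind this lies the question whether basic forms descend to a quotient. When the space being divided is a manifold, the answer is known to be yes for regular foliations \cite{HMS}, for actions whose identity component acts properly \cite{W12,KW}, for proper Lie groupoids \cite{W22}, and for singular foliations whose leaves of each dimension make up a diffeological submanifold \cite{Mi}. Most recently Lin \cite{Lin} settled the locally free actions of second countable groups, and showed that some restriction on disconnected groups is needed. To our knowledge, the problem has remained open even for a general connected group.

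In Part I we solve it, with no hypothesis on the action. Write $\cont=2^{\aleph_0}$.

$\bullet$ Reduced $2$-forms and reduced prequantum $1$-forms exist whenever $G$ has fewer than $\cont$ components (Theorem \ref{existence}). Both can fail to exist when it has $\cont$ components \eqref{sharp}. The continuum hypothesis plays no role.

$\bullet$ For second countable $G$, the space $X$ need not be a manifold. It may belong to a class of \emph{tame} spaces, which includes many infinite-dimensional spaces and is closed under reduction (Corollary \ref{closed}). Arbitrary diffeological spaces cannot be allowed \eqref{wild}.

$\bullet$ Basic forms descend for all second countable Lie groupoids and all singular foliations (Theorem \ref{groupoids}). Thus Miyamoto's ``property (P)'' \cite{Mi} always holds in these settings.

In Part II we remove the proviso from \eqref{t}, replace the subgroup $H$ by any morphism $H\to G$, and allow $X$ and $Y$ to be tame (Theorem \ref{frobenius}). A last section takes up three further matters raised in \cite{BWZ}: induction in stages, Sjamaar's forms, and the identity $(T^*G)\red H=T^*(G/H)$ for subgroups that are neither closed nor dense.

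The idea is as follows. Two plots $P,Q$ with the same image in the quotient need not be related by a smooth $G$-valued map, even locally. But their domain is always covered by \emph{few} sets, on each of which they are so related, and one of these sets must be large enough to compare derivatives. The use of Baire's theorem at this last step comes from Hector, Mac\'ias-Virg\'os and Sanmart\'in-Carb\'on \cite[Lemma 3.3]{HMS}, who applied it to countable pseudogroups. Our main addition is Lemma \ref{sections}, which supplies the covering however the orbit dimensions vary.

\section*{Notation, conventions, and background}

Manifolds are Hausdorff and finite-dimensional, and second countable only when we say so. As in \cite{Bo,BWZ}, a Lie group may have any number of components; each of them is second countable. We write $gp$ and $pg$ for the left and right translates of $p\in T^*G$, identify $\LG^*$ with $T_e^*G$, and let $\varpi_{T^*G}$ denote the canonical $1$-form.

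For diffeology we refer to \cite{IZ}. Subsets, products and quotients carry their usual diffeologies, and all actions are smooth. Composites and products of subductions are subductions, and so is the restriction of a subduction to the preimage of a subset \cite[Notation section]{BWZ}. Pull-back of forms by a subduction $\pi$ is injective \cite[6.39]{IZ}. By \emph{Souriau's criterion} \cite[2.5c]{So}, \cite[6.38]{IZ}, a form $\alpha$ lies in the image of $\pi^*$ (we say that it \emph{descends}) if and only if
\begin{equation}\label{criterion}
 P^*\alpha=Q^*\alpha\quad\text{for all plots $P,Q$ such that }\pi\circ P=\pi\circ Q.
\end{equation}
We use Baire's theorem in this form: if countably many $\sigma$-compact sets cover a nonempty open subset of $\RR^n$, then one of them has an interior point. Note that locally closed subsets of $\RR^n$ are $\sigma$-compact.

Let a Lie group $G$ act on a diffeological space $X$. The contraction $\ins_Z\alpha$ of a form with $Z\in\LG$ is defined on each plot $P$ by pulling $\alpha$ back under $(s,u)\mapsto\e{sZ}(P(u))$, contracting with $\partial/\partial s$, and restricting to $s=0$. It commutes with pull-back by equivariant maps, and is the usual contraction on manifolds. We call $\alpha$ \emph{basic} if it is $G$-invariant and $\ins_Z\alpha=0$ for all $Z$. Forms pulled back from $X/G$ are therefore basic.

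\begin{lemm}\label{basic}
Let $\alpha$ be basic, let $P:U\to X$ be a plot, and put $\hat P(g,u)=g(P(u))$. Then $\hat P^*\alpha=\pr_2^*P^*\alpha$ on $G\times U$. Hence for any smooth $R:U\to G$, the plot $R\cdot P:u\mapsto R(u)(P(u))$ satisfies $(R\cdot P)^*\alpha=P^*\alpha$.
\end{lemm}

\begin{proof}
As $\hat P$ is equivariant, the ordinary form $\hat P^*\alpha$ is annihilated by all vectors tangent to $G$. So it is determined by its restrictions to the slices $\{g\}\times U$, and these are $P^*g^*\alpha=P^*\alpha$.
\end{proof}

\begin{defi}\label{spaces}
A \emph{Hamiltonian $G$-space} is a diffeological $G$-space $X$ with an invariant closed $2$-form $\omega$ and an equivariant smooth map $\Phi:X\to\LG^*$ such that $\ins_Z\omega=-d\langle\Phi,Z\rangle$. A \emph{prequantum $G$-space} is a diffeological $G\times\TT$-space $X$ with an invariant $1$-form $\varpi$ whose contraction with the generator of the circle group $\TT$ is $1$; its moment map is defined by $\langle\Phi,Z\rangle=\ins_Z\varpi$ for $Z\in\LG$.

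In both cases we write $\sigma$ for the form ($\omega$ or $\varpi$) and put $X\red G=\Phi\inv(0)/G$. A \emph{reduced form} is a form on $X\red G$ whose pull-back to $\Phi\inv(0)$ is the restriction of~$\sigma$.
\end{defi}

We ask for no nondegeneracy, so the symplectic and contact manifolds of \cite{RZ,BWZ} are special cases. A reduced form is unique if it exists, and in the Hamiltonian case it is closed. The formulas for $\ins_Z\sigma$ show at once that
\begin{equation}\label{level}
 \text{the restriction of $\sigma$ to any invariant subset of $\Phi\inv(0)$ is basic.}
\end{equation}

\part{Reduced forms}

\section{Two covering lemmas}

Let $U\subset\RR^n$ be open and $p:N\to U$ a submersion, with fibers $N_u$. A \emph{local section} is a smooth map $R:V\to N$, with $V$ open in $U$, such that $p(R(u))=u$.

\begin{defi}\label{clean}
Let $S$ be a subset of $N$. A point $z\in S\cap N_u$ is \emph{clean} if there are an open set $O\ni z$ in $N$ and a smooth map $F:O\to\RR^r$, for some $r\ge0$, such that
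\begin{enumerate}
\item[a)] $F$ vanishes on $S\cap O$;
\item[b)] the restriction of $F$ to $O\cap N_u$ is a submersion, and all its zeros lie in $S$.
\end{enumerate}
\end{defi}

Condition (b) concerns the one fiber $N_u$ only. In nearby fibers $S$ may be much smaller than the zero set of $F$.

\begin{lemm}\label{sections}
If $N$ is second countable and $S\subset N$, there are countably many local sections $R_i:V_i\to N$ with this property: whenever $N_u$ contains a clean point of $S$, there is an $i$ such that $u\in V_i$ and $R_i(u)\in S$.
\end{lemm}

\begin{proof}
Using countably many charts, we may assume that $N$ is open in $U\times\RR^d$ and $p(u,w)=u$. Let $J\subset\{1,\dots,d\}$ have complement $J'$, and let $c\in\QQ^{J'}$. Define $S_{J,c}$ as the set of those $z=(u,w)\in S$ such that $w_{J'}=c$ and such that some smooth $\RR^{|J|}$-valued map $F$, defined near $z$ and vanishing on $S$ there, has $\partial F/\partial w_J$ invertible at $z$.

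Near such a $z$, the implicit function theorem shows that $\{F=0,\ w_{J'}=c\}$ is the image of a local section. This image contains all points of $S_{J,c}$ close to $z$. Since $S_{J,c}$ is Lindel\"of, it is covered by the images of countably many local sections. Let the $R_i$ be all of these, for the countably many pairs $(J,c)$.

Now let $(u,w)$ be clean, with $F$ as in \eqref{clean}. Choose $J$ so that $\partial F/\partial w_J$ is invertible at $(u,w)$. The zeros of $F(u,\cdot)$ near $w$ form a graph over an open set in the variables $w_{J'}$. So there is a zero $w'$ at which $c=w'_{J'}$ is rational and $\partial F/\partial w_J$ is still invertible. By (b), $(u,w')$ lies in $S$, and hence in $S_{J,c}$. It therefore equals $R_i(u)$ for some $i$.
\end{proof}

The second lemma replaces Baire's theorem when the covering is uncountable. It is a variant of known constructions of perfect sets that smooth curves meet sparsely; see \cite{CP,HK}.

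\begin{lemm}\label{cantor}
Suppose that fewer than $\cont$ sets $A_i$ cover a nonempty open set $O\subset\RR^n$, $n\ge1$. Then there are an $i$ and a point $u_0\in A_i\cap O$ such that every smooth function which is defined near $u_0$ and vanishes on $A_i$ there has zero Taylor series at $u_0$.
\end{lemm}

\begin{proof}
Choose $1=\theta_1<\dots<\theta_n$ linearly independent over $\QQ$, and put $\gamma(s)=(s^{\theta_1},\dots,s^{\theta_n})$ and $s_k=2^{-k!}$. Fix $u_*\in O$, and take $k_0\ge2$ so large that $O$ contains
\[
 E=\Bigl\{u_*+\sum_{k\ge k_0}\epsilon_k\gamma(s_k):\epsilon_k\in\{0,1\}\Bigr\}.
\]
If $u,u'\in E$ come from sequences that first differ at the index $k$, then in the sup norm and for a suitable sign,
\begin{equation}\label{gap}
 \|u'-u\mp\gamma(s_k)\|\le2s_{k+1}=2s_k^{k+1}.
\end{equation}
In particular $\|u'-u\|\ge s_k/2$, so $E$ has $\cont$ points. Some $A_i\cap E$ is therefore uncountable, and so contains a point $u_0$ that is a limit of other points of $A_i\cap E$.

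Let $f$ be smooth and vanish on $A_i$ near $u_0$. Since $f$ is locally Lipschitz, \eqref{gap} gives a sign and infinitely many $k$ along which $f(u_0\pm\gamma(s_k))=O(s_k^{k+1})$. Suppose the Taylor series of $f$ at $u_0$ were nonzero. By the independence of the $\theta_j$, exactly one of its nonzero terms $c_\beta(u-u_0)^\beta$ would have the least weight $\beta\cdot\theta$. Then $|f(u_0\pm\gamma(s))|\sim|c_\beta|s^{\beta\cdot\theta}$ as $s\to0^+$, a contradiction.
\end{proof}

\section{When $X$ is a manifold}

\begin{theo}\label{descent}
Let a Lie group $G$ with fewer than $\cont$ components act on a manifold $X$. Let $C\subset X$ be any invariant subset, and $\alpha$ a form on $X$ whose restriction to $C$ is basic. Then this restriction descends to $C/G$.
\end{theo}

\begin{proof}
Let $P,Q:U\to C$ be plots with the same projection to $C/G$. We verify \eqref{criterion}; the case $\dim U=0$ follows from invariance. Put
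\[
 S=\{(g,u)\in G\times U:g(P(u))=Q(u)\}.
\]
This set meets every fiber of $G\times U\to U$, and we claim that all its points are clean. Fix $(g_0,u)\in S$. The orbit map $o:g\mapsto g(P(u))$ has constant rank, say $r$. So $X$ has a chart $(f,f')$ around $Q(u)$, with $f$ valued in $\RR^r$, such that near $g_0$ the map $f\circ o$ is a submersion and $f'\circ o$ is constant. Then
\[
 F(g,v)=f\bigl(g(P(v))\bigr)-f(Q(v))
\]
satisfies \eqref{clean} on a neighborhood of $(g_0,u)$, which proves the claim.

Apply \eqref{sections} to $G'\times U$ for each component $G'$ of $G$. We obtain fewer than $\cont$ smooth maps $R_i:V_i\to G$ such that $U$ is covered by the sets
\[
 A_i=\{u\in V_i:Q(u)=(R_i\cdot P)(u)\}.
\]
Given a nonempty open $O\subset U$, take $i$ and $u_0\in A_i\cap O$ as in \eqref{cantor}. In a chart of $X$ around $Q(u_0)$, the difference of $Q$ and $R_i\cdot P$ vanishes on $A_i$. So these two maps into $X$ have the same value and the same derivative at $u_0$. Hence
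\[
 (Q^*\alpha)_{u_0}=((R_i\cdot P)^*\alpha)_{u_0}=(P^*\alpha)_{u_0},
\]
where the second equality is \eqref{basic}, applied in $C$. Thus $P^*\alpha$ and $Q^*\alpha$ agree on a dense subset of $U$, and by continuity everywhere.
\end{proof}

Taking $C=X$, we find that the de Rham complex of $X/G$ is the complex of basic forms on $X$. Taking $C=\Phi\inv(0)$ and using \eqref{level}, we get our main result.

\begin{theo}\label{existence}
Let $G$ be a Lie group with fewer than $\cont$ components, for instance a second countable one. For every Hamiltonian \textup(resp.\ prequantum\textup) $G$-manifold $X$, the space $X\red G$ carries a reduced $2$-form \textup(resp.\ $1$-form\textup).\qed
\end{theo}

\begin{rema}
The same goes for the reduction $\Phi\inv(\mu)/G_\mu$ of a Hamiltonian $G$-manifold at any level $\mu$. Indeed, $\omega$ restricts to a $G_\mu$-basic form on $\Phi\inv(\mu)$, and the closed subgroup $G_\mu$ has only countably many components in each component of $G$.
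\end{rema}

\begin{exem}[The bound is optimal]\label{sharp}
We adapt Lin's example \cite{Lin} of the discrete group $\RR$ acting on the line. Let $H$ be a hyperplane in the $\QQ$-vector space $\RR$. Every subgroup of a Lie group has a canonical Lie group structure \cite[III.4.5]{Bo}, and that of $H$ is discrete, so $H$ has $\cont$ components. Having dimension $\cont$ over $\QQ$, it admits homomorphisms onto $\RR^2$ and onto $\TT$. So it acts transitively, by translations, on the symplectic plane $Y=\RR^2$ and on the prequantum manifold $Y=(\TT,dz/\mathrm iz)$. In both cases the moment map is zero and $Y\red H$ is a point. As $\sigma\ne0$, there is no reduced form.
\end{exem}

\section{When $X$ is tame}

To reduce a space that is already reduced, we must leave manifolds behind. By a \emph{family over} an open set $U\subset\RR^n$, in a diffeological space $X$, we mean a smooth map $P:N\to X$, where $N$ is a second countable manifold of pure dimension equipped with a surjective submersion $p:N\to U$.

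\begin{defi}\label{tame}
a) $X$ is \emph{separated} if its smooth real functions separate points.

b) An equivalence relation on $X$ is \emph{swept} if there are an integer $d$ and, for each plot $P:U\to X$, a family $\hat P:\hat U\to X$ over $U$ with $d$-dimensional fibers, such that $\hat P(\hat U_u)$ is the class of $P(u)$ for every $u$.

c) $X$ is \emph{tame} if it is obtained from a separated space in finitely many steps, each of which passes to a subset or to the quotient by a swept relation.
\end{defi}

Manifolds are separated, and so are Fr\'echet spaces and spaces of smooth maps between manifolds. The orbit relation of a second countable Lie group is swept, by the maps $\hat P$ of \eqref{basic}. A product of two tame spaces is tame: start from the product of the two separated spaces and perform the steps in one factor at a time, sweeping a plot $(P,P')$ by $(\hat P,P'\circ p)$.

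\begin{theo}\label{matching}
Let $X$ be tame, and let $P:N\to X$ and $Q:N'\to X$ be families over $U\ne\varnothing$ such that $P(N_u)=Q(N'_u)$ for all $u$. Then $N$ and $N'$ have local sections $R$ and $R'$, over the same nonempty open set, such that $P\circ R=Q\circ R'$.
\end{theo}

\begin{proof}[Proof \textup(separated case\textup)]
The set $S=\{(w,w'):P(w)=Q(w')\}$ is closed in the manifold $N\times_UN'$, because $X$ is separated. It suffices to find a clean point of $S$ over each $u\in U$. For then \eqref{sections} covers $U$ by countably many locally closed sets $\{u\in V_i:(R_i(u),R_i'(u))\in S\}$, and one of them has an interior point.

So fix $u$, and write $P_u,Q_u$ for the restrictions of $P,Q$ to $N_u,N'_u$. Let $r$ be the largest integer for which there is a smooth $f:X\to\RR^r$ such that $f\circ P_u$ or $f\circ Q_u$ is somewhere a submersion. It exists, since the fibers are nonempty and of bounded dimension. Fix such an $f$; by symmetry, assume that $f\circ Q_u$ is somewhere a submersion.

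Around that point choose coordinates $(a,b)$, ranging over a product of open balls, in which $f\circ Q_u=a$. Call their domain $O'$, and let $B$ be the range of $a$. For any smooth function $f'$ on $X$, the map $(f,f')\circ Q_u$ has rank at most $r$, so $f'\circ Q_u$ does not depend on $b$. Since $X$ is separated, neither does $Q_u$. Thus there is a plot $\tau:B\to X$ such that
\[
 Q_u=\tau\circ f\circ Q_u\quad\text{on }O',\qquad f\circ\tau=\mathrm{id}_B.
\]
For the same reason, the regular points of $f\circ P_u$ are covered by countably many open sets $O_k$, on each of which $f\circ P_u$ is a submersion onto a ball $B_k$ and $P_u=\tau_k\circ f\circ P_u$ for some plot $\tau_k:B_k\to X$.

Let $a\in B$. By hypothesis $\tau(a)=P(w)$ for some $w\in N_u$, and then $f(P(w))=a$. So either $a$ is a critical value of $f\circ P_u$, or $\tau(a)=\tau_k(a)$ for some $k$. The critical values form a $\sigma$-compact set, which has no interior by Sard's theorem. Each set $\{\tau=\tau_k\}$ is closed in $B\cap B_k$. By Baire's theorem, there is therefore a $k$ such that $\tau=\tau_k$ on some nonempty open $B^\circ\subset B\cap B_k$.

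Now put $F(w,w')=f(P(w))-f(Q(w'))$. This map is smooth on $N\times_UN'$ and vanishes on $S$. Consider the open set of those $(w,w')\in O_k\times O'$ for which both $f(P(w))$ and $f(Q(w'))$ lie in $B^\circ$. On it $F$ is a submersion and has zeros, and each zero satisfies $P(w)=\tau(f(P(w)))=\tau(f(Q(w')))=Q(w')$. These zeros are clean points of $S$ over $u$.
\end{proof}

\begin{proof}[Proof \textup(general case\textup)]
The asserted property clearly passes to subsets. Suppose that $X$ has it, and let $\pi:X\to\bar X$ be the quotient by a swept relation. Let $P,Q$ be families in $\bar X$ as in the statement. Cover $N$ by countably many chart domains $N^j$ on which $P$ lifts to a plot $P_j$ of $X$. The disjoint union of the families $\hat P_j$ is a smooth map $\tilde P:\tilde N\to X$, with a surjective submersion $\nu:\tilde N\to N$ such that $\pi\circ\tilde P=P\circ\nu$. It is a family over $U$, and $\tilde P(\tilde N_u)=\pi\inv(P(N_u))$.

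Construct $\tilde Q$ and $\nu'$ from $Q$ in the same way. The property of $X$ gives local sections with $\tilde P\circ\tilde R=\tilde Q\circ\tilde R'$, and we take $R=\nu\circ\tilde R$ and $R'=\nu'\circ\tilde R'$.
\end{proof}

\begin{coro}\label{swept}
A form $\alpha$ on a tame space descends to the quotient by a swept relation if and only if $\hat P^*\alpha=p^*P^*\alpha$ for every plot $P$.
\end{coro}

\begin{proof}
The condition is necessary because $\pi\circ\hat P=\pi\circ P\circ p$. Conversely, assume it, and let $P,Q:U\to X$ be plots with $\pi\circ P=\pi\circ Q$. Then \eqref{matching} applies to the restrictions of $\hat P$ and $\hat Q$ over any nonempty open subset of $U$. On a smaller nonempty open set it gives
\[
 P^*\alpha=R^*\hat P^*\alpha=R'^*\hat Q^*\alpha=Q^*\alpha.
\]
So \eqref{criterion} holds on a dense set, hence everywhere.
\end{proof}

\begin{coro}\label{closed}
Let a second countable Lie group $G$ act on a tame space $X$. Then $X/G$ is tame and every basic form on $X$ descends. If $X$ is Hamiltonian or prequantum, then $X\red G$ is tame and carries a reduced form.
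\end{coro}

\begin{proof}
Combine \eqref{swept} with \eqref{basic}. For the last assertion, apply the first to the tame space $\Phi\inv(0)$, using \eqref{level}.
\end{proof}

In particular this describes \emph{all} forms on a reduced manifold $X\red G$, for $G$ second countable. They are the basic diffeological forms on $\Phi\inv(0)$, whether or not these extend to $X$.

\begin{exem}[Tameness cannot be omitted]\label{wild}
Let $\chi$ be the indicator function of $\QQ^2$ in $\RR^2$. Give $X=\RR^2\times\RR$ the diffeology whose plots are the pairs $(a,b)$ with $a$ smooth and, near each point, either $b$ smooth or $b-\chi\circ a$ smooth. Define $\omega$ to be $a^*(dx\wedge dy)$ in the first case and $0$ in the second. This is consistent: where both cases hold, $\chi\circ a$ is smooth, so $a$ is nowhere a submersion and $a^*(dx\wedge dy)=0$. Translation of $b$ makes $X$ a Hamiltonian $\RR$-space with $\Phi=0$. The plots $a\mapsto(a,0)$ and $a\mapsto(a,\chi(a))$ violate \eqref{criterion}, so there is no reduced form.
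\end{exem}

\section{Lie groupoids and singular foliations}

Following \cite{Mi}, a \emph{singular foliation} of a manifold $M$ is a partition into connected weakly embedded submanifolds, the leaves, such that every vector tangent to a leaf extends to a local vector field tangent to all leaves. A form $\alpha$ is \emph{basic} if $\ins_\xi\alpha=0$ and $\mathcal L_\xi\alpha=0$ for all such fields $\xi$. No finite generation is assumed.

\begin{theo}\label{groupoids}
Let $M$ be a second countable manifold.
\begin{enumerate}
\item[a)] Let $\mathsf s,\mathsf t:\Gamma\rightrightarrows M$ be a Lie groupoid, with $\Gamma$ second countable but not necessarily Hausdorff, and let $C\subset M$ be an invariant subset. A form $\alpha$ on $C$ descends to $C/\Gamma$ if and only if $\mathsf s^*\alpha=\mathsf t^*\alpha$ on $\mathsf s\inv(C)$.
\item[b)] For any singular foliation $\mathcal F$ of $M$, a form on $M$ descends to $M/\mathcal F$ if and only if it is basic.
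\end{enumerate}
In both cases the quotient is tame.
\end{theo}

\begin{proof}
(a) Necessity follows from $\pi\circ\mathsf s=\pi\circ\mathsf t$. Given a plot $P:U\to C$, put $\hat U=\{(\gamma,u):\mathsf s(\gamma)=P(u)\}$ and $\hat P(\gamma,u)=\mathsf t(\gamma)$. If $\hat U$ is not Hausdorff, replace it by the disjoint union of the domains of a countable atlas. These families sweep the orbit relation. If $\mathsf s^*\alpha=\mathsf t^*\alpha$, then $\hat P^*\alpha=\pr_1^*\mathsf s^*\alpha=p^*P^*\alpha$, and \eqref{swept} applies.

(b) By means of cut-off functions, we may restrict attention to compactly supported fields tangent to the leaves. By uniqueness of integral curves, their flows preserve each leaf. A form is basic if and only if it is basic for each of these $\RR$-actions, which proves necessity.

For each $k$, the points whose leaf has dimension $\ge k$ form a union of open sets on each of which some $k$ of these fields are independent. By the Lindel\"of property, a sequence $\xi_1,\xi_2,\dots$ of such fields therefore spans the tangent space to the leaf at every point. Let $\Lambda$ be the countable group generated by the $\e{s\xi_i}$ with $s\in\QQ$. For a multi-index $I=(i_1,\dots,i_m)$, where $m=\dim M$, and for $s\in\RR^m$, put
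\[
 E_I(s)=\e{s_1\xi_{i_1}}\circ\dots\circ\e{s_m\xi_{i_m}}.
\]
We claim that the leaf $L$ through $x$ consists of the points $E_I(s)(\lambda(x))$, $\lambda\in\Lambda$. Indeed, the group generated by the flows of the $\xi_i$ has open orbits in $L$, so it is transitive on $L$. Approximating the times by rationals, we see that $\Lambda(x)$ is dense in the manifold $L$. Given $y\in L$, choose $I$ so that the $\xi_{i_j}(y)$ span $T_yL$. Then $s\mapsto E_I(s)\inv(y)$ is a submersion into $L$ at $s=0$, so its image meets $\Lambda(x)$. This proves the claim.

Thus the relation is swept by $\hat U=\bigsqcup_{I,\lambda}\RR^m\times U$ and $\hat P(s,u)=E_I(s)(\lambda(P(u)))$. If $\alpha$ is basic, then it is $\Lambda$-invariant, and $m$ applications of \eqref{basic} give $\hat P^*\alpha=p^*P^*\alpha$. We conclude by \eqref{swept}.
\end{proof}

\part{Frobenius reciprocity}

\section{Intertwiner spaces and induced spaces}

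We recall the constructions of \cite{RZ,BWZ}, in the generality of \eqref{spaces}. To treat both cases at once, put $(K,\sigma_{T^*G})=(\{1\},d\varpi_{T^*G})$ in the Hamiltonian case and $(K,\sigma_{T^*G})=(\TT,\varpi_{T^*G})$ in the prequantum case.

The \emph{intertwiner space} of two $G$-spaces $(X_i,\sigma_i,\Phi_i)$ is
\begin{equation}\label{hom}
 \Hom_G(X_1,X_2)=\{(x_1,x_2):\Phi_1(x_1)=\Phi_2(x_2)\}/(G\times K),
\end{equation}
with $G\times K$ acting diagonally. The restriction of $\sigma_2-\sigma_1$ to the numerator is $G\times K$-basic. If it descends, we call the result the \emph{reduced form} of \eqref{hom}. In the prequantum case, \cite{BWZ} divides by $K$ before passing to the level. This gives the same diffeology and the same notion of reduced form, since subductions restrict to subductions over subsets.

Now let $H\to G$ be \emph{any} morphism of Lie groups. Through it, $H$ acts on every $G$-space, and $\mu\in\LG^*$ pulls back to an element $\mu_{|\LH}\in\LH^*$; this defines $\Res^G_H$. Given an $H$-space $(Y,\sigma_Y,\Psi)$, equip $T^*G\times Y$ with the form $\sigma_{T^*G}+\sigma_Y$ and the $G\times H$-action $(g,h)(p,y)=(gph\inv,h(y))$, and let $K$ act on the factor $Y$. The moment map has components
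\[
 \phi(p,y)=pq\inv,\qquad\psi(p,y)=\Psi(y)-(q\inv p)_{|\LH}\qquad(p\in T_q^*G).
\]
The \emph{induced space} is $\Ind_H^GY=\psi\inv(0)/H$. The action of $G\times K$ and the map $\phi$ pass smoothly to this quotient.

\begin{prop}\label{induced}
Suppose that $Y$ is a manifold and $H$ has fewer than $\cont$ components, or that $Y$ is tame and $H$ is second countable. Then $\Ind_H^GY$ carries a reduced form, which makes it a Hamiltonian \textup(resp.\ prequantum\textup) $G$-space. In the second case it is tame.
\end{prop}

\begin{proof}
Apply \eqref{existence} or \eqref{closed} to the $H$-space $T^*G\times Y$. The identities required in \eqref{spaces} hold after pull-back to $\psi\inv(0)$, and that pull-back is injective.
\end{proof}

\section{Symplectic and prequantum Frobenius reciprocity}

\begin{theo}\label{frobenius}
Let $H\to G$ be a morphism of Lie groups. Let $X$ be a $G$-space and $Y$ an $H$-space, both Hamiltonian or both prequantum. Suppose that either
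\begin{enumerate}
\item[a)] $X$ and $Y$ are manifolds and $H$ has fewer than $\cont$ components, or
\item[b)] $X$ and $Y$ are tame and $H$ is second countable.
\end{enumerate}
Then both $\Hom_G(X,\Ind_H^GY)$ and $\Hom_H(\Res^G_HX,Y)$ carry reduced forms, and there is a diffeomorphism $t$ from the first to the second which relates these forms.
\end{theo}

\begin{proof}
The map $t$ is given by the formula of \cite[3.4]{RZ}, and the diffeomorphism argument adapts that of \cite{BWZ}. Put
\begin{align*}
 C_M&=\{(x,p,y)\in X\times T^*G\times Y:\Phi(x)=pq\inv,\ \Psi(y)=(q\inv p)_{|\LH}\},\\
 C_N&=\{(x,y)\in X\times Y:\Psi(y)=\Phi(x)_{|\LH}\},
\end{align*}
where $q$ is the base point of $p$. Let $\sigma_M$ and $\sigma_N$ be the restrictions to these sets of $\sigma_Y+\sigma_{T^*G}-\sigma_X$ and $\sigma_Y-\sigma_X$. The second $\Hom$ space is the quotient $\pi_N:C_N\to C_N/(H\times K)$. By \eqref{descent} in case (a) and \eqref{closed} in case (b), it carries a form $\bar\sigma$ with $\pi_N^*\bar\sigma=\sigma_N$.

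Let $C'\subset X\times\Ind_H^GY$ be the numerator in \eqref{hom} for the first $\Hom$ space, $\pi'$ its quotient map, and $\sigma'$ the form on $C'$ that we want to descend; it is defined thanks to \eqref{induced}. Division by $H$ is a subduction $\rho:C_M\to C'$, and $\rho^*\sigma'=\sigma_M$. So $\pi_M=\pi'\circ\rho$ is a subduction whose fibers are the $G\times H\times K$-orbits.

By equivariance of $\Phi$, the map
\[
 b:G\times C_N\to C_M,\qquad b(g,x,y)=(g(x),g\Phi(x),y)
\]
is a diffeomorphism, with inverse $(x,p,y)\mapsto(q,q\inv(x),y)$. Under it, the element $(g',h,z)$ of $G\times H\times K$ acts by $(g,n)\mapsto(g'gh\inv,(h,z)(n))$. Hence $\pi_M\circ b$ and $\pi_N\circ\pr_2$ are subductions with the same fibers. There is thus a unique diffeomorphism $t$ such that
\[
 t\circ\pi_M\circ b=\pi_N\circ\pr_2.
\]

It remains to compare the forms. The map $b_e=b(e,\cdot)$ has its middle component in the fiber $T_e^*G$, on which $\varpi_{T^*G}$ and $d\varpi_{T^*G}$ restrict to zero. So $b_e^*\sigma_M=\sigma_N$. Moreover $\sigma_M$ is $G$-basic, because the $G$-moment map $pq\inv-\Phi(x)$ vanishes on $C_M$. As $b(g,n)=g(b_e(n))$, Lemma \ref{basic} gives
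\[
 b^*\sigma_M=\pr_2^*\sigma_N=\pr_2^*\pi_N^*\bar\sigma=b^*\pi_M^*t^*\bar\sigma.
\]
Therefore $\rho^*\sigma'=\rho^*\pi'^*t^*\bar\sigma$, and so $\sigma'=\pi'^*t^*\bar\sigma$. This says that $t^*\bar\sigma$ is the reduced form of $\Hom_G(X,\Ind_H^GY)$.
\end{proof}

\begin{rema}
Case (a) includes all closed subgroups of second countable Lie groups. Its bound on $H$ is optimal even for subgroups of $G=\RR$. Indeed, take $H$ and $Y$ as in \eqref{sharp}, and let $X$ be a point (resp.\ $\TT$) with trivial $G$-action. Then $\Hom_H(\Res^G_HX,Y)$ is a point while $\sigma_N\ne0$, so it has no reduced form.
\end{rema}

\section{Applications: Stages, Sjamaar forms, and cotangent spaces}

Since tame spaces are closed under induction, we can induce twice.

\begin{coro}\label{stages}
Let $H\to G'\to G$ be morphisms of Lie groups, with $H$ and $G'$ second countable, and let $Y$ be a tame Hamiltonian $H$-space. Then $\Ind_{G'}^G\Ind_H^{G'}Y$ and $\Ind_H^GY$ are isomorphic Hamiltonian $G$-spaces.
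\end{coro}

\begin{proof}
Let $X$ be $T^*G$ with the form $-d\varpi_{T^*G}$, the $G'$-action $g'(x)=xg'^{-1}$, and the moment map $x\mapsto(g\inv x)_{|\LG'}$ for $x\in T_g^*G$. By definition, the two spaces in the statement are $\Hom_{G'}(X,\Ind_H^{G'}Y)$ and $\Hom_H(\Res^{G'}_HX,Y)$. So \eqref{frobenius} gives a diffeomorphism relating their forms. It is induced by $(x,p,y)\mapsto(xq,y)$, which commutes with the left action of $G$ and preserves its moment map.
\end{proof}

Next let $G$ be compact, and $X$ a connected symplectic Hamiltonian $G$-manifold. The level $C=\Phi\inv(0)$ is partitioned by orbit type into countably many invariant submanifolds, the strata, with an open dense principal stratum. Sjamaar's complex \cite[\S3]{Sj} is $\Omega_\Phi/I_\Phi$, where $\Omega_\Phi$ (resp.\ $I_\Phi$) consists of the invariant forms on $X$ whose restriction to the principal stratum is horizontal (resp.\ zero). Whether its elements define global forms on $X\red G$ is asked in \cite{BWZ}, following \cite[3.41]{W12}.

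\begin{coro}\label{sjamaar}
The restriction to $C$ of every $\beta\in\Omega_\Phi$ descends to $X\red G$. This embeds Sjamaar's complex in the diffeological de Rham complex of $X\red G$.
\end{coro}

\begin{proof}
By \cite[Lemma 3.3]{Sj}, forms in $\Omega_\Phi$ (resp.\ $I_\Phi$) are horizontal (resp.\ zero) on \emph{every} stratum. Now a form on $X$ that restricts to zero on every stratum restricts to zero on $C$, by an argument used in \cite{W12,BWZ}. Indeed, the preimages of the strata under a plot are locally closed, so by Baire's theorem their interiors have dense union, and on these interiors the form pulls back to zero.

Applying this to the $\ins_Z\beta$, we see that $\beta$ is basic on $C$, so it descends by \eqref{descent}. Applying it to $\beta\in I_\Phi$, we see that $I_\Phi$ maps to zero. Conversely, a form that maps to zero vanishes on $C$, hence on the principal stratum.
\end{proof}

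We do not know whether this embedding is onto.

Finally we consider $\Ind_H^G\{0\}=(T^*G)\red H$. In \cite{BWZ} it is identified with the cotangent space of $G/H$ when $H$ is dense, the closed case being classical. The remaining cases need no restriction on the number of components.

Recall the definitions from \cite[6.40--6.52]{IZ}, for a diffeological space $B$. A map $u\mapsto\alpha_u\in\Omega^1(B)$ is a plot if $(u,v)\mapsto(P^*\alpha_u)_v$ is smooth for every plot $P$ of $B$. A form \emph{vanishes at} $x$ if $(P^*\alpha)_0=0$ whenever $P(0)=x$. The space $T^*B$ is the quotient of $B\times\Omega^1(B)$ that identifies $(x,\alpha)$ with $(x,\alpha')$ when $\alpha-\alpha'$ vanishes at $x$. Its Liouville form $\Liouv$ takes on a plot $u\mapsto(P(u),\alpha_u)$ the value $(P^*\alpha_u)_u$. A Lie group acting on $B$ acts on $T^*B$ by push-forward, with moment map $\langle\Phi,Z\rangle=\ins_Z\Liouv$.

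\begin{theo}\label{cotangent}
For every subgroup $H$ of a Lie group $G$, the space $(T^*G)\red H$ with its reduced $2$-form is isomorphic to $(T^*(G/H),d\Liouv)$ as a Hamiltonian $G$-space.
\end{theo}

\begin{proof}
Give $H$ its canonical Lie group structure, for which a map into $H$ is smooth if and only if it is smooth into $G$ \cite[III.4.5]{Bo}. Let $\Pi:G\to G/H$ be the projection. If $P,Q$ are plots of $G$ with $\Pi\circ P=\Pi\circ Q$, then $P\inv Q$ is a plot of $H$. So by \eqref{criterion} and \eqref{basic}, $\Pi^*$ identifies $\Omega^1(G/H)$ with the $H$-basic $1$-forms on $G$. Writing $(\Pi^*\alpha)_q=q\,a(q)$, these correspond to the smooth maps
\[
 a:G\to\ann(\LH)\quad\text{such that}\quad a(qh)=h\inv a(q)h\quad(h\in H).
\]
By continuity, the closure $\bar H$ normalizes $\LH$, and the last identity holds for all $h\in\bar H$. So these maps are the sections of the vector bundle $G\times_{\bar H}\ann(\LH)$ over the manifold $G/\bar H$. Since plots of $G/H$ lift locally to $G$, a map $u\mapsto\alpha_u$ is a plot if and only if $a_u(q)$ is smooth in $(u,q)$. For the same reason, $\alpha$ vanishes at $\Pi(q)$ if and only if $a(q)=0$.

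Here $\psi\inv(0)=\{q\mu:q\in G,\ \mu\in\ann(\LH)\}$. Consider the smooth map
\[
 \varepsilon:G\times\Omega^1(G/H)\to\psi\inv(0),\qquad\varepsilon(q,\alpha)=(\Pi^*\alpha)_q=q\,a(q).
\]
Our vector bundle has global sections $a_1,\dots,a_k$ that form a frame near any prescribed point. So a plot of $\psi\inv(0)$ is locally of the form $Q(u)\sum_jc_j(u)a_j(Q(u))$ with $Q$ and the $c_j$ smooth, and $\varepsilon$ is a subduction. It satisfies $\varepsilon(qh,\alpha)=\varepsilon(q,\alpha)h$ and $\varepsilon(gq,g_*\alpha)=g\,\varepsilon(q,\alpha)$. Hence it induces a $G$-equivariant subduction $(G/H)\times\Omega^1(G/H)\to(T^*G)\red H$. The fibers of the latter are exactly the classes that define $T^*(G/H)$, so we get a $G$-equivariant diffeomorphism between the two quotients.

On a plot $u\mapsto(Q(u),\alpha_u)$, the form $\varepsilon^*\varpi_{T^*G}$ has the value $((\Pi\circ Q)^*\alpha_u)_u$, and so does $\Liouv$. Thus $\Liouv$ pulls back on $\psi\inv(0)$ to $\varpi_{T^*G}$. It follows that $d\Liouv$ is the reduced $2$-form, and that the two moment maps agree.
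\end{proof}

\end{document}
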